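\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\X{{\mathbb X}}
\def\bN{{\mathbf N}}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\def\one{{\mathbf 1}}
\def\md{{\mathrm d}}
\def\dTV{{\mathbf{d_{TV}}}}
\numberwithin{equation}{section}

\begin{document}

\title{Poisson approximation of Poisson-driven point processes\\ by exchanging one point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Otto's Poisson approximation theorem for the centers of point tuples that a stabilizing rule selects from a Poisson process. The proof consists of a telescoping sum, one use of independence on a deterministic ball and its complement, and a count of pairs. It requires no Palm measures, strong Markov property, birth and death process or truncation of the process, and it quotes no other approximation theorem. The same bound follows for the Kantorovich--Rubinstein distance, and the stabilization radius may be infinite. We also restore a binomial coefficient that is missing from one term of the original statement, and show that it is necessary.
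\end{abstract}

\section{Introduction}\label{s1}

Extreme value problems in stochastic geometry are often solved by showing that the locations of exceptional objects, such as the very large cells of a random mosaic, nearly form a Poisson process. Typically each object is attached to a few points of an underlying Poisson process, and the nearby points decide whether it is exceptional.

To describe this situation, take a Poisson process $\eta$ on a space $\X$, a $\{0,1\}$-valued function $g$ that selects $m$-tuples of its points, and a function $z$ that assigns a center to each tuple. The selected centers form the point process
\begin{align*}
\xi=\frac1{m!}\sum_{\x\in\eta^{(m)}}g(\x,\eta)\,\delta_{z(\x)}.
\end{align*}
For stabilizing $g$, Otto \cite[Theorem 3.2]{otto} bounds the total variation distance from $\xi$ to a Poisson process by the difference of the intensity measures and five explicit terms $T_1,\dots,T_5$. His limit theorems for large Voronoi and Delaunay cells are applications of this bound.

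The purpose of this article is to prove the bound from first principles. There are two ideas. First, we turn the approximating Poisson process into $\xi$ by removing and inserting single points at independent uniform times. Summing the increments of a test function gives Stein's identity at once, with the required constants. Second, if the stabilization ball of a tuple does not fit into a prescribed deterministic ball, we declare the tuple to depend on the whole space. Nothing lies outside the whole space, so such a tuple needs no decoupling, and its cost is accounted for by $T_1$ and $T_3$. For every other tuple, the independence of $\eta$ inside and outside the deterministic ball suffices. We obtain Otto's bound with his constants, except that the $\ell$th summand of $T_5$ carries a factor $\binom m\ell$ that is missing in \cite{otto}. Without this factor the bound is false for $m\ge2$ (Example \ref{exweight}).

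Two earlier proofs should be compared with ours. The one in \cite{otto} establishes the strong Markov property of $\eta$ on stopping sets, uses it to couple $\xi$ with its Palm version, and estimates the positive and negative parts of their difference separately. It concludes with \cite[Theorem 2.6]{bb}, which rests on a spatial birth and death process. Closest to our argument is that of Bobrowski, Schulte and Yogeshwaran \cite[Theorem 4.1]{bsy}, who allow more general marks and stabilization sets. They take Stein's equation and the estimates for Glauber dynamics from \cite{dst}, treat deterministic stabilization sets by local dependence, and reach random ones by truncation. This gives a different bound, with an extra factor $2$ and with a truncation error in place of $T_1$ and $T_3$.

Several of our ingredients are classical. Discarding the neighbors of a point to gain independence goes back to \cite{chen}, see also \cite{agg,bb,cx}; for Poisson input it is done in \cite{bsy}. After the substitution $t=e^{-s}$, the function $h$ in Lemma \ref{lemtel} is, up to sign, the first difference of the solution of Stein's equation from \cite{barbour,bb}. The description of the underlying semigroup by thinning and superposition can be found in \cite{dv} and \cite[Chapter 20]{lp}. Our derivation of the identity follows Lindeberg's principle of replacing one summand at a time. The final division of pairs into five types is Otto's.

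Section \ref{s2} lists the standard facts that we use. Section \ref{s3} contains the theorem and its complete proof. In Section \ref{s4}, which the proof does not need, we compare our statement with the original one.

\section{Preliminaries}\label{s2}

\subsection{Counting measures and Poisson processes}

Throughout, $\X$ is a locally compact second countable Hausdorff space and $\varrho$ is a metric inducing its topology. For $r\in[0,\infty]$ we put $B_r(w):=\{v\in\X:\varrho(v,w)\le r\}$. The locally finite counting measures on $\X$ form the space $\bN$, with its usual $\sigma$-field $\mathcal N$. The simple ones form $\bN_s$ and the finite ones $\bN_f$. The restriction of $\mu$ to $B$ is $\mu_B$, and $\mu^{(k)}$ is the $k$th factorial measure. For simple $\mu$ we identify $\mu^{(k)}$ with the set of $k$-tuples of distinct points of $\mu$. For $\x=(x_1,\dots,x_k)$ we put $\delta_\x:=\sum_i\delta_{x_i}$, and $\x\in B$ means that all $x_i$ lie in $B$.

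We use three textbook properties of a Poisson process $\eta$ with $\sigma$-finite intensity measure $\lambda$ (see \cite[Chapters 4--6]{lp}). Its restrictions to disjoint Borel sets are independent. It is a.s.\ simple if $\lambda$ is diffuse. Finally, it satisfies the Mecke equation
\begin{align}
\E\int u(\x,\eta)\,\eta^{(k)}(\md\x)=\int\E u(\x,\eta+\delta_\x)\,\lambda^k(\md\x)\label{mecke}
\end{align}
for $k\ge1$ and measurable $u\ge0$, and hence for signed $u$ if one side is finite for $|u|$.

\subsection{Stopping sets}

Let $\mathcal F$ be the space of closed subsets of $\X$, with the Borel $\sigma$-field of the Fell topology. The map $(w,r)\mapsto B_r(w)$ is measurable, as are the relations $F\subset F'$ and $F\cap F'=\varnothing$ (see \cite[Section 12.2]{sw}). A \emph{stopping set} is a measurable map $S:\bN\to\mathcal F$ such that, for each $F\in\mathcal F$, the event $\{\mu:S(\mu)\subset F\}$ belongs to the $\sigma$-field generated by $\mu\mapsto\mu_F$. We need only the following deterministic consequence (cf.\ \cite[Proposition A.1]{bl}):
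\begin{align}
\mu\text{ and }\chi\text{ agree on }S(\mu)\quad\Longrightarrow\quad S(\chi)=S(\mu).\label{stop}
\end{align}
Indeed, the choice $F=S(\mu)$ gives $S(\chi)\subset S(\mu)$. So $\mu$ and $\chi$ also agree on $S(\chi)$, and the reverse inclusion follows in the same way.

\section{Poisson process approximation under stabilization}\label{s3}

Fix $m\ge1$ and a Poisson process $\eta$ on $\X$ whose intensity measure $\lambda$ is $\sigma$-finite and diffuse. Let $g:\X^m\times\bN\to\{0,1\}$ and $z:\X^m\to\X$ be measurable and invariant under permutations of the $m$ points. For $\mu\in\bN$ put
\begin{align}
\Xi[\mu]:=\frac1{m!}\sum_{\x\in\mu^{(m)}}g(\x,\mu)\,\varepsilon_\x,\qquad
\xi[\mu]:=\int\delta_{z(\x)}\,\Xi[\mu](\md\x),\label{xidef}
\end{align}
where $\varepsilon_\x$ is the unit mass at the point $\x$ of $\X^m$. Thus $\Xi[\mu]$ gives total mass one to the orderings of each selected $m$-element set. We abbreviate $\Xi:=\Xi[\eta]$ and $\xi:=\xi[\eta]$.

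\begin{definition}\label{defstab}
Let $R:\X\times\bN\to[0,\infty]$ be measurable and put $S(\x,\mu):=B_{R(z(\x),\mu)}(z(\x))$. The function $g$ is \emph{stabilizing} with radius $R$ if for every $\x\in\X^m$:
\begin{enumerate}
\item[(i)] $\mu\mapsto S(\x,\mu+\delta_\x)$ is a stopping set;
\item[(ii)] $\x\in S(\x,\mu)$ and $g(\x,\mu)=g(\x,\mu_{S(\x,\mu)})$ whenever $\mu\in\bN_s$ and $\x\in\mu^{(m)}$.
\end{enumerate}
\end{definition}

Stabilization enters the proof in the following form. If $\mu,\chi\in\bN_s$, if $\x\in\mu^{(m)}$, and if $\mu$ and $\chi$ agree on $S(\x,\mu)$, then
\begin{align}
\x\in\chi^{(m)},\qquad S(\x,\chi)=S(\x,\mu),\qquad g(\x,\chi)=g(\x,\mu).\label{local}
\end{align}
The first assertion holds since $\x\in S(\x,\mu)$. The second is \eqref{stop}, applied to the stopping set in (i) and to $\mu-\delta_\x$ and $\chi-\delta_\x$. The third then follows from (ii).

We write $\|\cdot\|$ for the total variation norm of a signed measure and
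\[
\dTV(\xi,\nu):=\sup_{M\in\mathcal N}|\P(\xi\in M)-\P(\nu\in M)|.
\]
For $f:\bN_f\to\R$ let $D_wf(\varphi):=f(\varphi+\delta_w)-f(\varphi)$. Let $\mathrm{Lip}$ be the class of measurable $f$ with $|D_wf(\varphi)|\le1$ for all $w$ and $\varphi$. It contains all indicator functions, as well as the test functions that define the Kantorovich--Rubinstein distance in \cite{dst,bsy}. Every $f\in\mathrm{Lip}$ satisfies $|f(\varphi)|\le|f(0)|+\varphi(\X)$.

\begin{theorem}\label{main}
Suppose that $g$ is stabilizing with radius $R$ and that $\E\xi(\X)<\infty$. For every Poisson process $\nu$ on $\X$ with finite intensity measure and every measurable map $\x\mapsto b_\x$ from $\X^m$ to $[0,\infty)$,
\begin{align}
\dTV(\xi,\nu)\le\sup_{f\in\mathrm{Lip}}|\E f(\xi)-\E f(\nu)|\le\|\E\xi-\E\nu\|+T_1+T_2+T_3+T_4+T_5.\label{bound}
\end{align}
Here, with $\eta^{\x}:=\eta+\delta_\x$, $\eta^{\x,\y}:=\eta+\delta_\x+\delta_\y$ and $\x_\ell:=(x_1,\dots,x_\ell)$,
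\begin{align*}
T_1&:=\frac{2\,\E\xi(\X)}{m!}\int\E g(\x,\eta^\x)\one\{R(z(\x),\eta^\x)>b_\x\}\,\lambda^m(\md\x),\\
T_2&:=\frac1{(m!)^2}\iint\E g(\x,\eta^\x)\,\E g(\y,\eta^\y)\,\one\{\varrho(z(\x),z(\y))\le b_\x+b_\y\}\,\lambda^m(\md\y)\,\lambda^m(\md\x),\\
T_3&:=\frac2{(m!)^2}\iint\E g(\x,\eta^{\x,\y})g(\y,\eta^{\x,\y})\one\{R(z(\x),\eta^{\x,\y})>b_\x\}\,\lambda^m(\md\y)\,\lambda^m(\md\x),\\
T_4&:=\frac1{(m!)^2}\iint\E g(\x,\eta^{\x,\y})g(\y,\eta^{\x,\y})\one\{R(z(\x),\eta^{\x,\y})\le b_\x,\ R(z(\y),\eta^{\x,\y})\le b_\y\}\\
&\hspace{8em}\times\one\{\varrho(z(\x),z(\y))\le b_\x+b_\y\}\,\lambda^m(\md\y)\,\lambda^m(\md\x),\\
T_5&:=\sum_{\ell=1}^{m-1}\frac{\binom m\ell}{m!\,(m-\ell)!}\iint\E g(\x,\eta^{\x,\y})g((\x_\ell,\y),\eta^{\x,\y})\,\lambda^{m-\ell}(\md\y)\,\lambda^m(\md\x).
\end{align*}
\end{theorem}

The proof has three steps. Lemma \ref{lemtel} reduces the problem to comparing the remaining points of $\xi$, as seen from a selected tuple, with an independent copy of $\xi$. Lemma \ref{lemdec} shows that the two cannot be distinguished once the neighbors of the tuple have been discarded from both. It then remains to count the discarded points.

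\begin{lemma}\label{lemtel}
For every $f\in\mathrm{Lip}$ there is a measurable $h:\X\times\bN_f\to[-1,1]$ such that, for all $v,w\in\X$ and $\varphi\in\bN_f$,
\begin{gather}
|h(w,\varphi+\delta_v)-h(w,\varphi)|\le1,\label{hlip}\\
f(\varphi)-\E f(\nu)=\int h(w,\varphi-\delta_w)\,\varphi(\md w)-\int h(w,\varphi)\,\E\nu(\md w).\label{stein}
\end{gather}
\end{lemma}

\begin{proof}
Let $\zeta$ be a Poisson process on $\X\times[0,1]$ with intensity measure $\E\nu(\md w)\,\md t$. Let $U_1,U_2,\dots$ be uniform on $[0,1]$, independent of each other and of $\zeta$. For $\varphi=\delta_{w_1}+\dots+\delta_{w_n}$ define
\begin{align*}
Z_t:=\zeta(\,\cdot\times(t,1])+\sum_{i=1}^n\one\{U_i<t\}\,\delta_{w_i},\qquad
h(w,\varphi):=\int_0^1\E D_wf(Z_t)\,\md t.
\end{align*}
The integral is measurable in $(w,w_1,\dots,w_n)$ and symmetric in the $w_i$, so $h$ is well defined and measurable, and $|h|\le1$. An additional point of $\varphi$ changes $Z_t$ with probability $t$. It therefore changes $h$ by at most $\int_0^12t\,\md t=1$, which is \eqref{hlip}.

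The path $t\mapsto Z_t$ leads from $Z_0\stackrel d=\nu$ to $Z_1=\varphi$ by finitely many jumps at a.s.\ distinct times. It gains $w_i$ at time $U_i$, and it loses $w$ at time $t$ for each point $(w,t)$ of $\zeta$. At a jump time, $Z_t$ is the configuration without the point concerned. Summing the increments of $f$ gives
\begin{align*}
f(\varphi)-f(Z_0)=\sum_{i=1}^nD_{w_i}f(Z_{U_i})-\int D_wf(Z_t)\,\zeta(\md(w,t))\qquad\text{a.s.}
\end{align*}
Conditioning on $U_i$ shows that the $i$th summand has mean $h(w_i,\varphi-\delta_{w_i})$. Adding $(w,t)$ to $\zeta$ does not change $Z_t$, so by \eqref{mecke} the integral has mean $\int h(w,\varphi)\,\E\nu(\md w)$. This proves \eqref{stein}.
\end{proof}

We next say which points are discarded. For $\x\in\X^m$, $\mu\in\bN$ and $B\in\mathcal F$ let
\begin{align*}
A(\x,\mu)&:=\begin{cases}B_{b_\x}(z(\x)),&\text{if }S(\x,\mu)\subset B_{b_\x}(z(\x)),\\ \X,&\text{otherwise},\end{cases}\\
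\xi^B[\mu]&:=\int\one\{S(\y,\mu)\cap B=\varnothing\}\,\delta_{z(\y)}\,\Xi[\mu](\md\y).
\end{align*}
Since $g$, $z$ and $S$ are symmetric in the tuple, $\xi^B[\mu]$ is a counting measure. Since $S(\y,\mu)$ contains $z(\y)$, we have $\xi^\X[\mu]=0$. From now on $\eta'$ is an independent copy of $\eta$, and we set $h(w,\varphi):=0$ for infinite $\varphi$.

\begin{lemma}\label{lemdec}
For every bounded measurable $h:\X\times\bN_f\to\R$,
\begin{align*}
\E\int h\big(z(\x),\xi^{A(\x,\eta)}[\eta]\big)\,\Xi(\md\x)=\E\int h\big(z(\x),\xi^{A(\x,\eta)}[\eta']\big)\,\Xi(\md\x).
\end{align*}
\end{lemma}

\begin{proof}
Both sides converge absolutely, because $\E\Xi(\X^m)=\E\xi(\X)<\infty$. By \eqref{mecke}, and since $\lambda$ is diffuse, it suffices to fix $\x$ with distinct entries and to show that
\begin{align}
g(\x,\eta^\x)\,h\big(z(\x),\xi^{A(\x,\eta^\x)}[\eta^\x]\big)\quad\text{and}\quad g(\x,\eta^\x)\,h\big(z(\x),\xi^{A(\x,\eta^\x)}[\eta']\big)\label{two}
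\end{align}
have the same mean. Note that $\eta^\x$ is a.s.\ simple. Put $B:=B_{b_\x}(z(\x))$ and
\[
G:=g(\x,\eta^\x)\,\one\{S(\x,\eta^\x)\subset B\}.
\]
By \eqref{local}, replacing $\eta$ by $\eta_B$ does not change $G$. Also by \eqref{local}, for simple $\mu$ a tuple contributes to $\xi^B[\mu]$ if and only if it contributes to $\xi^B[\mu_{B^c}]$, so these two measures coincide.

If $S(\x,\eta^\x)\not\subset B$, both variables in \eqref{two} equal $g(\x,\eta^\x)h(z(\x),0)$. Otherwise $A(\x,\eta^\x)=B$ and $\x\in B$, so that $(\eta^\x)_{B^c}=\eta_{B^c}$. Hence the difference of the two variables is a.s.
\[
G\,\big[h(z(\x),\xi^B[\eta_{B^c}])-h(z(\x),\xi^B[\eta'_{B^c}])\big].
\]
The bracket has mean zero. It is independent of $\eta_B$, and therefore of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first inequality holds because $\mathrm{Lip}$ contains the indicator functions. For the second, let $f\in\mathrm{Lip}$ and take $h$ from Lemma \ref{lemtel}. Put $\varphi=\xi$ in \eqref{stein} and take expectations. As $|h|\le1$, replacing $\E\nu$ by $\E\xi$ in the last integral costs at most $\|\E\xi-\E\nu\|$. Moreover, $\int\E h(w,\xi)\,\E\xi(\md w)=\E\int h(z(\x),\xi[\eta'])\,\Xi(\md\x)$ by independence. Thus
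\begin{align*}
|\E f(\xi)-\E f(\nu)|\le\|\E\xi-\E\nu\|+\Big|\E\int\big[h(z(\x),\xi-\delta_{z(\x)})-h(z(\x),\xi[\eta'])\big]\,\Xi(\md\x)\Big|.
\end{align*}
In the integrand, replace $\xi-\delta_{z(\x)}$ by $\xi^{A(\x,\eta)}[\eta]$, and $\xi[\eta']$ by $\xi^{A(\x,\eta)}[\eta']$. Both replacements only remove points; for the first, note that $\x$ itself does not contribute to $\xi^{A(\x,\eta)}[\eta]$, since $z(\x)\in S(\x,\eta)\cap A(\x,\eta)$. Each removed point costs at most $1$ by \eqref{hlip}, and after the replacements the expectation vanishes by Lemma \ref{lemdec}. So the last term above is at most $Q'+Q$, where
\begin{align*}
Q'&:=\E\iint\one\{S(\y,\eta')\cap A(\x,\eta)\ne\varnothing\}\,\Xi[\eta'](\md\y)\,\Xi(\md\x),\\
Q&:=\E\iint\one\{S(\y,\eta)\cap A(\x,\eta)\ne\varnothing\}\,\one\{\delta_\y\ne\delta_\x\}\,\Xi(\md\y)\,\Xi(\md\x).
\end{align*}

If $S(\y,\chi)$ meets $A(\x,\mu)$, then at least one of the following holds:
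\begin{enumerate}
\item[(a)] $R(z(\x),\mu)>b_\x$;
\item[(b)] $R(z(\y),\chi)>b_\y$;
\item[(c)] both (a) and (b) fail, and $\varrho(z(\x),z(\y))\le b_\x+b_\y$.
\end{enumerate}
Indeed, if (a) and (b) fail, then $A(\x,\mu)=B_{b_\x}(z(\x))$ and $S(\y,\chi)\subset B_{b_\y}(z(\y))$.

In $Q'$ we apply \eqref{mecke} to the independent processes $\eta$ and $\eta'$. Cases (a) and (b) contribute at most $T_1/2$ each, and (c) at most $T_2$. Hence $Q'\le T_1+T_2$.

In $Q$ the tuples $\x$ and $\y$ have $\ell\in\{0,\dots,m-1\}$ common points. The pairs with $\ell=0$ range over $\eta^{(2m)}$. For these, \eqref{mecke} with $k=2m$ shows that (a) and (b) contribute at most $T_3/2$ each, and (c) at most $T_4$. For $\ell\ge1$ we drop the first indicator. What remains is the expected number of ordered pairs of selected $m$-element sets with exactly $\ell$ common points. Each such pair is represented as $(\x,(\x_\ell,\y))$ by exactly
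\[
\ell!\,((m-\ell)!)^2=m!\,(m-\ell)!\Big/\binom m\ell
\]
tuples $(\x,\y)\in\eta^{(2m-\ell)}$. By \eqref{mecke} with $k=2m-\ell$, the expected number is therefore the $\ell$th summand of $T_5$. Hence $Q\le T_3+T_4+T_5$, and \eqref{bound} follows.
\end{proof}

\section{Comparison with the original statement}\label{s4}

The terms $T_1,\dots,T_4$ are those of \cite[Theorem 3.2]{otto}. The assumptions made there that $R$ is a.s.\ finite and that $m\le d+1$, with $d$ the dimension, were not needed. Two points in the printed statement require care.

The first is the weight of the $\ell$th summand of $T_5$, which is printed as $1/(m!\,(m-\ell)!)$. (The two differentials in that term are also interchanged.) This weight omits the choice of the $\ell$ common points. The following example shows that none of the weights in our $T_5$ can be lowered.

\begin{example}\label{exweight}
Fix $1\le\ell\le m-1$ and put $n:=2m-\ell$. Let $\X=[0,1]$, let $\lambda$ be $\gamma>0$ times Lebesgue measure, and let $z(\x)$ be the arithmetic mean. Let $g(\x,\mu)=1$ exactly when $\mu$ consists of $n$ distinct points and $\x$ lists, in some order, either the $m$ smallest or the $m$ largest of them. Take $R\equiv1$ and $b\equiv1$. Then $S\equiv\X$, so $g$ is stabilizing, also in the sense of \cite{otto}. Let $\E\nu=\E\xi$ and $p:=\P(\eta(\X)=n)$.

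With probability $p$ exactly two sets are selected, and they share $\ell$ points. Otherwise no set is selected. Hence $T_1=T_3=T_4=0$, $T_2=4p^2$ and $T_5=2p$, and only the $\ell$th summand contributes to $T_5$. Since $\xi(\X)\in\{0,2\}$,
\[
\dTV(\xi,\nu)\ge\P(\nu(\X)=1)=2p\,e^{-2p}.
\]
If \eqref{bound} held with the $\ell$th summand multiplied by $\theta$, we would have $e^{-2p}\le2p+\theta$. Letting $\gamma\to0$ gives $\theta\ge1$. The printed weight corresponds to $\theta=\binom m\ell^{-1}\le\frac12$.
\end{example}

The correction does not affect the applications in \cite{otto}. For Voronoi cells $m=1$, so that $T_5=0$. For Delaunay cells, the estimates there are carried out with the weights $1/(\ell!\,(m-\ell)!)$, which are at least as large as ours.

The second point is that \cite[Definition 3.1(ii)]{otto} states locality as
\begin{align}
g(\x,\mu)=g(\x,\mu_{S(\x,\mu+\delta_\x)}).\label{printed}
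\end{align}
Here $g(\x,\cdot)$ has to be read, on both sides, as $g(\x,\cdot+\delta_\x)$, which is how the condition is used in the proofs of \cite{otto}. With this customary convention, the definition in \cite{otto} implies Definition \ref{defstab}. Without it, \eqref{printed} controls $g(\x,\eta+\delta_\x)$ only through $R(z(\x),\eta+2\delta_\x)$, a radius that does not occur in the bound, and the theorem would fail.

\begin{example}\label{exconv}
Let $\X=[0,1]$ with Lebesgue measure, $m=1$ and $z(x)=x$. Put
\[
g(x,\mu):=\one\{\mu(\{x\})\ge1,\ \mu(\X)=2\},\qquad R(x,\mu):=\one\{\mu(\{x\})\ge2\}.
\]
Then $S(x,\mu+\delta_x)$ equals $\X$ if $\mu(\{x\})\ge1$ and $\{x\}$ otherwise. This is a stopping set containing $x$, and \eqref{printed} holds when read literally. For $b\equiv0$ all five terms vanish. Yet $\xi$ is not a Poisson process, since $\xi(\X)$ equals $2$ with positive probability and never equals $1$.
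\end{example}

\end{document}
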